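\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\GS}{\mathsf{GS}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\Lt}{\mathrm{L}}
\newcommand{\Rt}{\mathrm{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the global shock formula\\
for periodic Burgers flows with Poisson forcing}
\author{Claude}
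\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunlap proved that the global solution of the inviscid Burgers equation on the
circle with Poisson forcing changes with its mean $\theta$ only at the global
shock, and that its jumps are the reciprocals of the $\theta$-derivatives of
the shock position. We give a short, self-contained proof. On the universal
cover, the difference between the least actions of paths to two consecutive
lifts of a point is a nondecreasing function that does not depend on $\theta$.
The global shock is the inverse of this function and the jumps of the solution
are its derivatives, so the formula is the rule for differentiating an inverse.
The argument also removes the genericity assumption on the forcing.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Write $\pi\colon\RR\to\TT=\RR/\ZZ$ for the covering map of the circle. A
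\emph{forcing} is a nonnegative measure $\mu$ on $\RR\times\TT$ whose support
$\sN$ is discrete and whose atoms have finite mass. Since $\sN$ is closed, each
bounded time interval contains finitely many of its elements, which we call
\emph{forcing points}. The solutions of
\[
\partial_t u_\theta+\partial_x\bigl(\tfrac12u_\theta^2+\mu\bigr)=0,
\qquad \int_\TT u_\theta(t,x)\,\dif x=\theta,
\]
are defined through the paths that minimize the action
\begin{equation}\label{eq:action}
\cA_{\theta,s,t}[X]=\frac12\int_s^t(X'(r)-\theta)^2\,\dif r
-\mu\bigl(\{(r,X(r)):s\le r<t\}\bigr).
\end{equation}
Poisson forcing of this kind was studied by Bakhtin \cite{Bak13} and by
Bakhtin, Cator and Khanin \cite{BCK14}.

For spatially smooth random forcing and fixed $\theta$, E, Khanin, Mazel and
Sinai \cite{EKMS00} found a distinguished \emph{global shock}, whose two
minimizers together wind around the circle. Dunlap \cite{Dun25} considered
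\eqref{eq:action} for all $\theta$ at once. His main theorem expresses
$u_{\theta_2}-u_{\theta_1}$ through the motion of the global shock as $\theta$
runs from $\theta_1$ to $\theta_2$. It is the inviscid counterpart of a result
of Dunlap and Gu \cite{DG23}. The proof in \cite{Dun25}, which is the only one
we know, develops a perturbation theory for minimizers, counts global shocks by
analysing how minimizers cross, and then follows a shock by solving for the
point at which two perturbed minimizers have equal action.

We replace these steps by a formula for the shock. All minimizers ending at
time $t$ pass through a common forcing point. Let $F(z)$ be the least action,
with $\theta=0$, of a path on the universal cover from that point to $(t,z)$,
and put
\[
D(z)=F(z)-F(z-1).
\]
The function $D$ is nondecreasing. A minimizer ending at $x\in\TT$ uses the
lift $z$ of $x$ for which $D(z)\le\theta\le D(z+1)$, and $u_\theta(t,x)=F'(z)$.
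As $\theta$ increases through $D(z)$, the lift $z-1$ is replaced by $z$. At
that moment $x$ is the global shock and $u_\theta(t,x)$ jumps by $D'(z)$. The
shock is therefore at $\pi(D^{-1}(\theta))$, and the jump is the reciprocal of
its derivative in $\theta$. The exceptional $\theta$ with two global shocks
come from the intervals on which $D$ is constant.

Several ingredients are borrowed. The common forcing point comes from the
small-noise zones of \cite{Bak13,Dun25}, and Section~\ref{sec:min} reproves
what we need from \cite[Section~2]{Dun25}. Sorting minimizers by winding number
and summing the jumps of $u$ are also steps in \cite{Dun25}. Bec, Iturriaga and
Khanin \cite{BIK02} describe global shocks as the boundaries of a tiling of the
universal cover. The identity \eqref{eq:minmax} is classical in Aubry--Mather
theory; see \cite{Ban88}. Finally, $D$ is an instance of the monotone
\emph{difference profile} of last passage percolation. This was studied by
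Basu, Ganguly and Hammond \cite{BGH21}, and related to disjoint geodesics by
Bates, Ganguly and Hammond \cite{BaGH22}. Such differences also define
competition interfaces, as in \cite{RV21}. What we add is the observation that
one such profile, taken between two consecutive lifts of a point, determines the
global shocks and the jumps of $u$ for every $\theta$. No result from these
papers is assumed in the proofs.

\subsection{Main results}

We recall the setting of \cite{Dun25}. Theorem numbers in that paper refer to
its arXiv version. The symbols $\square$ and $\lozenge$ range over
$\{\Lt,\Rt\}$, and $\partial_\Lt$ and $\partial_\Rt$ denote left and right
derivatives.

\begin{defn}
For $s<t$, let $\sM^\theta_{s,y\mid t,x}$ be the set of minimizers of
$\cA_{\theta,s,t}$ among the paths $X\in H^1([s,t];\TT)$ from $y$ to $x$. Let
$\sM^\theta_{t,x}$ be the set of \emph{one-sided minimizers}, that is, of paths
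$X\colon(-\infty,t]\to\TT$ with $X|_{[s,t]}\in\sM^\theta_{s,X(s)\mid t,x}$ for
all $s<t$. We write $X\preccurlyeq Y$ if $\int_r^tX'\ge\int_r^tY'$ for all
$r\le t$.
\end{defn}

\begin{defn}
Given $M>0$, a point $(s,y)$ is the \emph{center of a small-noise zone} if it
is the only forcing point in $[s-M,s+M]\times\TT$ and its mass exceeds
$1/(4M)$. Let $\Omega_1$ be the set of forcings that, for some $M$, have such
centers with arbitrarily negative $s$.
\end{defn}

A homogeneous compound Poisson process lies in $\Omega_1$ almost surely.
Indeed, for large $M$, disjoint time intervals of length $4M$ contain
small-noise zones independently and with the same positive probability.

Let $\mu\in\Omega_1$. By Proposition~\ref{prop:exist} below,
$\sM^\theta_{t,x}$ consists of piecewise linear paths and has a least element
$X_{\theta,t,x,\Lt}$ and a greatest element $X_{\theta,t,x,\Rt}$. The global
solutions are their \emph{terminal slopes},
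\[
u_{\theta,\square}(t,x)=X'_{\theta,t,x,\square}(t-).
\]
By the definition of $\preccurlyeq$, the numbers $u_{\theta,\Lt}(t,x)$ and
$u_{\theta,\Rt}(t,x)$ are the largest and smallest terminal slopes in
$\sM^\theta_{t,x}$.

\begin{defn}
The set of \emph{shocks} is
$\sS_\theta=\{(t,x):u_{\theta,\Lt}(t,x)>u_{\theta,\Rt}(t,x)\}$. For a shock
$(t,x)$, let $T_\vee$ be the last time before $t$ at which $X_{\theta,t,x,\Lt}$
and $X_{\theta,t,x,\Rt}$ meet. The shock is \emph{global}, written
$x\in\GS_{\theta,t}$, if
\begin{equation}\label{eq:global}
\int_{T_\vee}^tX'_{\theta,t,x,\Lt}>\int_{T_\vee}^tX'_{\theta,t,x,\Rt}.
\end{equation}
Let $\Omega_2$ be the set of $\mu\in\Omega_1$ such that
$\#(\sS_\theta\cap\sN)\le1$ for every $\theta\in\RR$.
\end{defn}

The class $\widetilde\Omega$ of forcings considered in \cite{Dun25} is, by its
definition, contained in $\Omega_2$. Our first theorem constructs the functions
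that appear in the main theorem.

\begin{thm}\label{thm:structure}
Let $\mu\in\Omega_1$ and $t\in\RR$. There is a unique pair of functions
$\sfs_\Lt(\cdot,t),\sfs_\Rt(\cdot,t)\colon\RR\to\TT$ with the following two
properties.
\begin{enumerate}
\item For all $\theta$ outside a locally finite set,
$\GS_{\theta,t}=\{\sfs_\Lt(\theta,t)\}=\{\sfs_\Rt(\theta,t)\}$.
\item For every $\theta$ and $\lozenge$,
\[
\sfs_\Lt(\theta,t)=\lim_{\theta'\uparrow\theta}\sfs_\lozenge(\theta',t)
\qquad\text{and}\qquad
\sfs_\Rt(\theta,t)=\lim_{\theta'\downarrow\theta}\sfs_\lozenge(\theta',t).
\]
\end{enumerate}
Moreover, $\{\sfs_\Lt(\theta,t),\sfs_\Rt(\theta,t)\}\subseteq\GS_{\theta,t}$
for every $\theta$, with equality if $\mu\in\Omega_2$.
\end{thm}

For $\mu\in\widetilde\Omega$, this gives the properties by which
\cite[Theorem~1.8(1)--(2)]{Dun25} defines the left and right global shocks, so
our functions are the same as those. The next statement is the main theorem,
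\cite[Theorem~1.9]{Dun25}, with $\widetilde\Omega$ enlarged to $\Omega_1$. For
$\theta_1<\theta_2$, put $I_\Lt=(\theta_1,\theta_2]$ and
$I_\Rt=[\theta_1,\theta_2)$.

\begin{thm}\label{thm:main}
Let $\mu\in\Omega_1$ and $t\in\RR$.
\begin{enumerate}
\item The one-sided derivatives $\partial_\square\sfs_\square(\theta,t)$ with
respect to $\theta$ exist everywhere and lie in $(0,\infty)$. For all
$x\in\TT$, $\theta_1<\theta_2$ and $\square$,
\begin{equation}\label{eq:main}
u_{\theta_2,\square}(t,x)-u_{\theta_1,\square}(t,x)
=\sum_{\substack{\theta\in I_\square\\ \sfs_\square(\theta,t)=x}}
\frac{1}{\partial_\square\sfs_\square(\theta,t)},
\end{equation}
and the sum has finitely many terms.
\item If $\sfs_\Lt(\theta,t)\ne\sfs_\Rt(\theta,t)$, then for some $\eps>0$,
\begin{align*}
(t,\sfs_\Lt(\theta,t))&\in\sS_{\theta'}
\quad\text{for all }\theta'\in[\theta,\theta+\eps),\\
(t,\sfs_\Rt(\theta,t))&\in\sS_{\theta'}
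\quad\text{for all }\theta'\in(\theta-\eps,\theta].
\end{align*}
\end{enumerate}
\end{thm}

The paper \cite{Dun25} also describes how the shocks move in $t$, and shows
that Poisson forcing lies in $\widetilde\Omega$. These results are not part of
the main theorem, and we neither use nor reprove them.

\subsection{Organization of the paper}

Section~\ref{sec:min} constructs the one-sided minimizers. In
Section~\ref{sec:profile} we invert $D$ and express $u$ in terms of $F$.
Theorem~\ref{thm:structure} is proved in Section~\ref{sec:shocks}, and
Theorem~\ref{thm:main} in Section~\ref{sec:theta}.

\section{One-sided minimizers}\label{sec:min}

The action of a real-valued path is understood to be that of its projection. A
path is \emph{polygonal} if it is piecewise linear and all its corners are
forcing points.

\begin{lem}\label{lem:finite}
Among the paths on $[s,t]$ with prescribed endpoints, either in $\TT$ or in
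$\RR$, the minimizers of $\cA_{\theta,s,t}$ form a finite nonempty set of
polygonal paths.
\end{lem}

\begin{proof}
Lift a path and interpolate linearly between its endpoints and the forcing
points that it visits. No mass is lost, and by strict convexity the integral in
\eqref{eq:action} decreases unless the path is unchanged. So only polygonal
paths compete. Since $\mu([s,t)\times\TT)<\infty$, the Cauchy--Schwarz
inequality confines the lifts with a given starting point and bounded action to
a bounded set. Hence only finitely many polygonal paths have action below any
given level.
\end{proof}

The action is additive under concatenation. Thus a piece of a minimizer is a
minimizer, and it can be replaced by any other minimizer with the same
endpoints. Also, piecewise linear real-valued paths $X,Y$ satisfy
\begin{equation}\label{eq:minmax}
\cA_{\theta,s,t}[\min(X,Y)]+\cA_{\theta,s,t}[\max(X,Y)]
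=\cA_{\theta,s,t}[X]+\cA_{\theta,s,t}[Y],
\end{equation}
because at each time the pair on the left is a rearrangement of the pair on the
right.

\begin{prop}\label{prop:exist}
Let $\mu\in\Omega_1$ and $t\in\RR$. There is a forcing point $(T,y)$ with $T<t$
such that, for all $\theta$ and $x$, the elements of $\sM^\theta_{t,x}$ are
exactly the concatenations of an element of $\sM^\theta_{T,y}$ with an element
of $\sM^\theta_{T,y\mid t,x}$. The set $\sM^\theta_{t,x}$ consists of polygonal
paths and has a least and a greatest element.
\end{prop}

\begin{proof}
A minimizer that spans a small-noise zone passes through its center. Otherwise
it is straight in the zone, and we can reach the center by adding a tent
function of height $\xi\in[-\frac12,\frac12]$ that vanishes at both ends of the
zone. This raises the integral in \eqref{eq:action} by $\xi^2/M\le1/(4M)$ and
gains a mass greater than $1/(4M)$, a contradiction.

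Put $(T_0,y_0)=(t,x)$, and choose centers $(T_k,y_k)$, $k\ge1$, independent of
$\theta$ and $x$, with $T_k\le T_{k-1}-M$. We claim that
$X\in\sM^\theta_{t,x}$ if and only if
\begin{equation}\label{eq:blocks}
X|_{[T_k,T_{k-1}]}\in\sM^\theta_{T_k,y_k\mid T_{k-1},y_{k-1}}
\qquad\text{for all }k\ge1.
\end{equation}
Necessity follows from the first paragraph. Conversely, any
$Y\in\sM^\theta_{T_k,y_k\mid t,x}$ passes through the centers $(T_j,y_j)$ with
$1\le j<k$. So a path satisfying \eqref{eq:blocks} has no greater action than
$Y$ on $[T_k,t]$, and as $T_k\to-\infty$ it is a one-sided minimizer. The claim,
applied at both $(t,x)$ and $(T,y)=(T_1,y_1)$, gives the first assertion.

Now lift the finitely many minimizers in the $k$th set in \eqref{eq:blocks} so
that they agree at time $T_{k-1}$. The minimum and maximum of two such lifts
project to paths with the same endpoints, so by \eqref{eq:minmax} they are
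again minimizers. Hence there are a pointwise least and a pointwise greatest
lift. They respectively maximize and minimize $\int_r^{T_{k-1}}X'$ for every
$r\in[T_k,T_{k-1}]$. Concatenating them over $k$ gives the least and greatest
elements of $\sM^\theta_{t,x}$.
\end{proof}

In particular, at a shock $T_\vee$ is well defined and lies in $[T,t)$. The
next lemma is needed only for the assertion about $\Omega_2$ in
Theorem~\ref{thm:structure}.

\begin{lem}\label{lem:branch}
Let $\mu\in\Omega_1$ and $s<t$. If $X,Y\in\sM^\theta_{t,x}$ have the same
terminal slope and $X$ avoids $\sS_\theta\cap\sN$ during $(s,t)$, then $X=Y$ on
$[s,t]$.
\end{lem}

\begin{proof}
Otherwise the least $r$ such that $X=Y$ on $[r,t]$ lies in $(s,t)$, and
$X'(r-)\ne Y'(r-)$. One of the paths has a corner at time $r$, so
$(r,X(r))\in\sN$. Their restrictions to $(-\infty,r]$ are one-sided minimizers
with different terminal slopes, so $(r,X(r))\in\sS_\theta$ as well.
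\end{proof}

\section{The difference profile}\label{sec:profile}

From now on we fix $\mu\in\Omega_1$, $t\in\RR$ and the point $(T,y)$ of
Proposition~\ref{prop:exist}. After rotating the circle we may assume that
$y=0$. For $z\in\RR$, define
\[
F(z)=\min\{\cA_{0,T,t}[X]:X\in H^1([T,t];\RR),\ X(T)=0,\ X(t)=z\},
\qquad D(z)=F(z)-F(z-1).
\]
A path attaining $F(z)$ is a \emph{geodesic to $z$}. With
$m=\mu([T,t)\times\TT)$, we have
\begin{equation}\label{eq:growth}
F(z)\ge\frac{z^2}{2(t-T)}-m.
\end{equation}

\subsection{Inverting the profile}

For $x\in\TT$ and $v\in\RR$, let $\tau(x,v)$ be the least $\tau>0$, if there is
one, such that $(t-\tau,x-v\tau)\in\sN$.

\begin{lem}\label{lem:F}
The function $F$ is continuous, and $\partial_\Lt F(z)$ and $\partial_\Rt F(z)$
are the largest and smallest terminal slopes of geodesics to $z$. With
$v=\partial_\square F(z)$, we have
\begin{equation}\label{eq:parabola}
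F(z+h)=F(z)+vh+\frac{h^2}{2\tau(\pi(z),v)}
\end{equation}
for all small $h\le0$ if $\square=\Lt$, and for all small $h\ge0$ if
$\square=\Rt$.
\end{lem}

\begin{proof}
Let $(r,p)$ range over $(T,0)$ and the lifts of the forcing points with
$T<r<t$. Let $A(r,p)$ be the least action, with $\theta=0$, of a real-valued
path from $(T,0)$ to $(r,p)$, where $A(T,0)=0$. Set
\[
q_{r,p}(z)=A(r,p)-\mu(\{(r,\pi(p))\})+\frac{(z-p)^2}{2(t-r)}.
\]
The path that goes optimally to $(r,p)$ and then straight to $(t,z)$ has action
$q_{r,p}(z)$ minus the mass in the interior of its last segment. Hence
$F(z)\le q_{r,p}(z)$, and equality forces this path to be a geodesic whose last
forcing point before time $t$ is $(r,p)$. Conversely, equality holds whenever
$(r,p)$ is the last such point of a geodesic to $z$. So $F=\min q_{r,p}$. Since
$q_{r,p}(z)\ge(z-p)^2/(2(t-T))-m$ and $F\le q_{T,0}$, only finitely many
parabolas contribute on any bounded interval, and $F$ is continuous.

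Near $z$, then, $F$ is the minimum of the finitely many parabolas with
$q_{r,p}(z)=F(z)$. Their slopes $v=(z-p)/(t-r)$ at $z$ are exactly the terminal
slopes of the geodesics to $z$. Each has $t-r=\tau(\pi(z),v)$, so it is
determined by $v$ and is given by the right side of \eqref{eq:parabola}. The
one with the largest slope is lowest just to the left of $z$, and the one with
the smallest slope is lowest just to the right.
\end{proof}

\begin{prop}\label{prop:D}
The function $D\colon\RR\to\RR$ is continuous, nondecreasing and onto. Write
\[
D^{-1}(\{\theta\})=[\sigma_\Lt(\theta),\sigma_\Rt(\theta)].
\]
Then the following hold for every $\theta$.
\begin{enumerate}
\item The derivative $\partial_\square\sigma_\square(\theta)$ exists and lies
in $(0,\infty)$, and whenever $D(z)=\theta$,
\begin{equation}\label{eq:inverse}
\partial_\square D(z)=
\begin{cases}
1/\partial_\square\sigma_\square(\theta)&\text{if }z=\sigma_\square(\theta),\\
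0&\text{otherwise.}
\end{cases}
\end{equation}
\item We have $\sigma_\Lt(\theta')=\sigma_\Rt(\theta')$ for all
$\theta'\ne\theta$ close to $\theta$. This common value tends to
$\sigma_\Lt(\theta)$ as $\theta'\uparrow\theta$, and to $\sigma_\Rt(\theta)$ as
$\theta'\downarrow\theta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $z<z'$. Let $X$ be a geodesic to $z'$, and let $Y$ be a geodesic to $z-1$
translated by $1$, so that $Y$ runs from $1$ to $z$ and has action $F(z-1)$.
Then $\min(X,Y)$ runs from $0$ to $z$, and $\max(X,Y)$ runs from $1$ to $z'$.
By \eqref{eq:minmax},
\[
F(z)+F(z'-1)\le F(z')+F(z-1),
\]
which says that $D(z)\le D(z')$. If $D$ were bounded above or below, then
$F(n)$ or $F(-n)$ would be bounded above by a linear function of the positive
integer $n$, contrary to \eqref{eq:growth}. Being continuous, $D$ is onto.

We prove the remaining assertions on the right; the argument on the left is the
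same. If $D(z)=\theta$ and $z\ne\sigma_\Rt(\theta)$, then $D$ is constant just
to the right of $z$, so $\partial_\Rt D(z)=0$. Now let $z=\sigma_\Rt(\theta)$.
If $\partial_\Rt D(z)$ were zero, then the expansions \eqref{eq:parabola} at
$z$ and $z-1$ would have the same $v$, and hence the same quadratic term. This
would make $D$ constant just to the right of $z$, contrary to the definition of
$\sigma_\Rt$.

So $\partial_\Rt D(z)>0$. By \eqref{eq:parabola}, on some interval
$[z,z+\delta]$ the function $D$ is a polynomial with positive derivative. For
$\theta<\theta'<D(z+\delta)$, monotonicity places $D^{-1}(\{\theta'\})$ inside
this interval. Thus $\sigma_\Rt$ is the inverse of the polynomial on
$[\theta,D(z+\delta))$, and $\sigma_\Lt=\sigma_\Rt$ on $(\theta,D(z+\delta))$.
Both assertions follow from the inverse function theorem.
\end{proof}

We define
\begin{equation}\label{eq:sdef}
\sfs_\square(\theta,t)=\pi(\sigma_\square(\theta)).
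\end{equation}

\subsection{Recovering the solution}

Fix $x\in\TT$. The \emph{displacement} of $X\in\sM^\theta_{t,x}$ is
$\int_T^tX'$, which belongs to $\pi^{-1}(x)$. Put
\begin{equation}\label{eq:zdef}
z_\Lt(\theta)=\max\{z\in\pi^{-1}(x):D(z)\le\theta\},\qquad
z_\Rt(\theta)=\max\{z\in\pi^{-1}(x):D(z)<\theta\}.
\end{equation}

\begin{prop}\label{prop:u}
The restrictions to $[T,t]$ of the elements of $\sM^\theta_{t,x}$ are exactly
the projections of the geodesics to the points
$z\in\pi^{-1}(x)\cap[z_\Rt(\theta),z_\Lt(\theta)]$. The path
$X_{\theta,t,x,\square}$ has displacement $z_\square(\theta)$, and
\begin{equation}\label{eq:uF}
u_{\theta,\square}(t,x)=\partial_\square F(z_\square(\theta)).
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:exist}, the restrictions form the set
$\sM^\theta_{T,0\mid t,x}$. A real-valued path from $(T,0)$ to $(t,z)$ has
\[
\cA_{\theta,T,t}=\cA_{0,T,t}-\theta z+\tfrac12\theta^2(t-T).
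\]
So this set consists of the projections of the geodesics to those $z$ that
minimize $F(z)-\theta z$ over $\pi^{-1}(x)$. The step from $z-1$ to $z$ changes
this quantity by $D(z)-\theta$. The change is negative for
$z\le z_\Rt(\theta)$, zero for $z_\Rt(\theta)<z\le z_\Lt(\theta)$, and positive
for $z>z_\Lt(\theta)$. This proves the first assertion.

By the definition of $\preccurlyeq$, the path $X_{\theta,t,x,\Lt}$ has both the
largest displacement and the largest terminal slope in $\sM^\theta_{t,x}$,
while $X_{\theta,t,x,\Rt}$ has the smallest of each. Now \eqref{eq:uF} follows
from Lemma~\ref{lem:F}.
\end{proof}

Both theorems will follow from \eqref{eq:inverse}, \eqref{eq:uF} and the
telescoping sum
\begin{equation}\label{eq:telescope}
\partial_\square F(z')-\partial_\square F(z)
=\sum_{w\in\pi^{-1}(x)\cap(z,z']}\partial_\square D(w),
\qquad z\le z'\text{ in }\pi^{-1}(x).
\end{equation}

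\section{Identification of the global shocks}\label{sec:shocks}

In this section we show that the points \eqref{eq:sdef} are the global shocks.
We fix $\theta$ and $x$ and drop $\theta,t,x$ from the notation $z_\square$,
$u_\square$, $X_\square$, $\sigma_\square$ and $\sfs_\square$. A
\emph{minimizer} will mean an element of $\sM^\theta_{t,x}$. If two minimizers
meet at a time $r\in[T,t)$, then by Proposition~\ref{prop:exist} exchanging
their pieces on $[r,t]$ produces two minimizers.

\begin{lem}\label{lem:criterion}
We have $x\ne\sfs_\Rt$ if and only if some minimizer has displacement $z_\Lt$
and terminal slope $u_\Rt$. The same holds with $\Lt$ and $\Rt$ interchanged.
\end{lem}

\begin{proof}
The lifts $w$ of $x$ in $(z_\Rt,z_\Lt]$ are those with $D(w)=\theta$. By
\eqref{eq:telescope} and \eqref{eq:inverse}, it follows that
\[
x\ne\sfs_\square\iff\partial_\square F(z_\Lt)=\partial_\square F(z_\Rt).
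\]
We read this using Lemma~\ref{lem:F} and Proposition~\ref{prop:u}. For
$\square=\Rt$, it compares the smallest terminal slope among minimizers of
displacement $z_\Lt$ with $u_\Rt$, the smallest among all minimizers. For
$\square=\Lt$, it compares $u_\Lt$ with the largest terminal slope among
minimizers of displacement $z_\Rt$.
\end{proof}

\begin{prop}\label{prop:GS}
We have
$\{\sfs_\Lt,\sfs_\Rt\}\subseteq\GS_{\theta,t}\subseteq\pi([\sigma_\Lt,\sigma_\Rt])$.
If $\mu\in\Omega_2$, then the first inclusion is an equality.
\end{prop}

\begin{proof}
Suppose that $x\notin\GS_{\theta,t}$. Then $\int_r^tX_\Lt'=\int_r^tX_\Rt'$ for
some $r\in[T,t)$: take $r=T_\vee$ if $(t,x)$ is a shock, and $r$ close to $t$
if it is not. Exchanging the pieces of $X_\Lt$ and $X_\Rt$ on $[r,t]$ exchanges
their terminal slopes and preserves their displacements. By
Lemma~\ref{lem:criterion}, $x\notin\{\sfs_\Lt,\sfs_\Rt\}$.

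Suppose now that $x\in\GS_{\theta,t}$. If a minimizer agrees with $X_\Rt$ on
$[T_\vee,t]$, then substituting $X_\Lt$ on that interval strictly increases its
displacement, by \eqref{eq:global}. Since $z_\Lt$ is the largest displacement,
\begin{equation}\label{eq:notmax}
\text{no minimizer that agrees with $X_\Rt$ on $[T_\vee,t]$ has displacement
$z_\Lt$.}
\end{equation}
The same holds with $\Lt$ and $\Rt$ interchanged. Applying \eqref{eq:notmax} to
$X_\Rt$ itself gives $z_\Rt<z_\Lt$. Hence $D(z_\Lt)=\theta$, which proves the
second inclusion.

Finally, assume also that $\mu\in\Omega_2$. The paths $X_\Lt$ and $X_\Rt$ are
disjoint during $(T_\vee,t)$, so one of them avoids $\sS_\theta\cap\sN$ during
that interval. If $X_\Rt$ does, then by Lemma~\ref{lem:branch} every minimizer
with terminal slope $u_\Rt$ agrees with $X_\Rt$ on $[T_\vee,t]$. By
\eqref{eq:notmax} and Lemma~\ref{lem:criterion}, $x=\sfs_\Rt$. If $X_\Lt$ does,
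the same argument gives $x=\sfs_\Lt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Proposition~\ref{prop:D}(2) gives property~(2), and shows that the set of
$\theta$ with $\sigma_\Lt(\theta)\ne\sigma_\Rt(\theta)$ has no accumulation
point. Proposition~\ref{prop:GS} then gives property~(1) and the last
assertion. For uniqueness, property~(1) determines the functions outside a
locally finite set, and property~(2) then determines them everywhere.
\end{proof}

\section{Variation of the solution with its mean}\label{sec:theta}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:sdef} and Proposition~\ref{prop:D}(1), the derivative
$\partial_\square\sfs_\square=\partial_\square\sigma_\square$ exists and is
positive and finite. By \eqref{eq:zdef}, a lift $w$ of $x$ lies in
$(z_\square(\theta_1),z_\square(\theta_2)]$ exactly when $D(w)\in I_\square$.
So \eqref{eq:uF} and \eqref{eq:telescope} give the finite sum
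\[
u_{\theta_2,\square}(t,x)-u_{\theta_1,\square}(t,x)
=\sum_{\substack{w\in\pi^{-1}(x)\\ D(w)\in I_\square}}\partial_\square D(w).
\]
By \eqref{eq:inverse}, the nonzero terms are those with
$w=\sigma_\square(\theta)$ for some $\theta\in I_\square$, necessarily
$\theta=D(w)$, and such a term equals
$1/\partial_\square\sfs_\square(\theta,t)$. This proves \eqref{eq:main}.

Part~(2) is a consequence of \eqref{eq:main}. Suppose that
$x=\sfs_\Lt(\theta,t)\ne\sfs_\Rt(\theta,t)$. As $\sfs_\Rt(\cdot,t)$ is
right-continuous, it avoids $x$ on some interval $[\theta,\theta+\eps)$. For
$\theta'$ in this interval,
\[
u_{\theta',\Lt}(t,x)\ge u_{\theta,\Lt}(t,x)>u_{\theta,\Rt}(t,x)
=u_{\theta',\Rt}(t,x).
\]
Here the first step holds because the terms in \eqref{eq:main} are positive,
the second because $x\in\GS_{\theta,t}$, and the third because the sum in
\eqref{eq:main} is empty. Hence $(t,x)\in\sS_{\theta'}$.

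Similarly, if $x=\sfs_\Rt(\theta,t)\ne\sfs_\Lt(\theta,t)$, then the
left-continuous function $\sfs_\Lt(\cdot,t)$ avoids $x$ on some interval
$(\theta-\eps,\theta]$. For $\theta'$ in this interval,
\[
u_{\theta',\Lt}(t,x)=u_{\theta,\Lt}(t,x)>u_{\theta,\Rt}(t,x)
\ge u_{\theta',\Rt}(t,x),
\]
so again $(t,x)\in\sS_{\theta'}$.
\end{proof}

\end{document}
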